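# The sharp Cheng–Yau estimate for Jacobi fields on minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lynch proved that a positive Jacobi field $u$ on a minimal hypersurface in $\mathbb R^3$ or $\mathbb R^4$ satisfies $|\nabla\log u|^2+|A|^2\le C\,\mathrm{dist}(\cdot,\partial\Sigma)^{-2}$ with $C=10^{47}$. He asked for the sharp constant and the extremal pairs. We answer both questions in $\mathbb R^3$: the sharp constant is $128/9$, and the only extremal is the maximal stable round disc in Enneper's surface. This also gives the sharp form $|K|\le 64/(9d^2)$ of Schoen's curvature estimate for stable minimal surfaces. In $\mathbb R^4$ we lower the constant to $8\cdot10^8$.

## 1. Introduction

Let $X:(\Sigma^n,g)\to\mathbb R^{n+1}$ be a connected minimal immersion, possibly with boundary, which is complete as a metric space. For an interior point $p$, let $d(p)\in(0,\infty]$ be the intrinsic distance from $p$ to $\partial\Sigma$. All balls are intrinsic. A *positive Jacobi field* is a positive solution of
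$$\Delta u+|A|^2u=0$$
on the interior of $\Sigma$. A two-sided $\Sigma$ carries one if and only if it is stable [FS]. We study the best constant $C_n$ in the inequality
$$|\nabla\log u|^2(p)+|A|^2(p)\le C_n\,d(p)^{-2}.\tag{1}$$

### Previous results

Lynch [L] proved (1) for $n=2,3$ by the maximum principle, with constant $10^{47}$. He also gave a simpler argument for $n=2$, without computing its constant. He asked: *what is the sharp constant, and which pairs $\Sigma$ and $u$ realise it?*

The bound for $|A|^2$ alone, with an unspecified constant, is due to Schoen [S] for $n=2$ and Chodosh–Li [CL] for $n=3$. For $n=4,5,6$ it follows by blow-up from the stable Bernstein theorems of Chodosh–Li–Minter–Stryker [CLMS], Mazet [M] and Hong–Li–Wang [HLW]. Together with standard elliptic estimates, these results give $C_n<\infty$ for $n\le6$. For $n\ge7$ there are complete nonflat stable examples [HS], so $C_n=\infty$. Thus the range of dimensions in (1) is settled, but to our knowledge no finite $C_n$ has been determined.

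Sharp curvature bounds are known for minimal *graphs* in $\mathbb R^3$. Osserman [O] proved that the Gauss curvature satisfies $|K(p)|\le 64/(9d(p)^2)$ at a point of a graph with horizontal tangent plane, and that Enneper's surface is extremal. His proof applies the Schwarz lemma to the Gauss map, whose image lies in a hemisphere. This is not available for general stable surfaces. For the related extrinsic problem for graphs over a disc, see Kalaj–Melentijević [KM].

### New results

The *Enneper disc* $\mathcal E$ is the surface
$$X_{\mathcal E}(w)=\operatorname{Re}\Big(w-\frac{w^3}3,\ i\Big(w+\frac{w^3}3\Big),\ w^2\Big),\qquad |w|<1.$$
Its metric, its curvature and a positive Jacobi field (a component of the unit normal) are
$$g_{\mathcal E}=(1+|w|^2)^2|dw|^2,\qquad K=-\frac4{(1+|w|^2)^4},\qquad u_{\mathcal E}=\frac{1-|w|^2}{1+|w|^2}.$$
At the centre $w=0$ we have $d=4/3$, $|A|^2=8$ and $\nabla u_{\mathcal E}=0$.

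**Theorem 1.** *Let $n=2$ and let $u$ be a positive Jacobi field. At every interior point $p$,*
$$|\nabla\log u|^2+\tfrac12|A|^2\le\frac{64}{9\,d(p)^2},\tag{2}$$
*and consequently*
$$|\nabla\log u|^2+|A|^2\le\frac{128}{9\,d(p)^2}.\tag{3}$$
*Suppose $d(p)<\infty$. Equality holds in either inequality if and only if, up to a rigid motion and a dilation, $B(p,d(p))$ is the Enneper disc with centre $p$, and $u$ is a constant multiple of $u_{\mathcal E}$ on it. In particular, $C_2=128/9$.*

Since $|A|^2=2|K|$, Osserman's constant is therefore valid at every point of every two-sided stable minimal surface.

**Corollary 2 (sharp form of Schoen's estimate).** *A two-sided stable minimal surface immersed in $\mathbb R^3$ satisfies*
$$|K(p)|\le \frac{64}{9\,d(p)^2}.$$
*If $d(p)<\infty$, equality holds exactly when $B(p,d(p))$ is an Enneper disc centred at $p$, up to a rigid motion and a dilation.*

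Integrating (2) along geodesics also gives the Harnack inequality
$$\sup_{B(p,r)}u\le\Big(\frac R{R-r}\Big)^{16/3}\inf_{B(p,r)}u,\qquad 0<r<R\le d(p).$$

**Theorem 3.** *For $n=3$, inequality (1) holds with constant $8\cdot10^8$.*

We do not claim that Theorem 3 is sharp. The exact value of $C_3$ remains open.

The proof of Theorem 1 does not use the maximum principle. The metric $|K|g$ has curvature $1$, while $(|K|+|\nabla\log u|^2)g$ has curvature at most $-1$. We apply Bol's isoperimetric inequality to the geodesic discs of $g$ in both metrics. Combined with the flux of $\nabla\log u$, this yields a monotone quantity (Proposition 7) which is constant only on the Enneper disc. The use of the isoperimetric inequality for $|K|g$ in stability problems goes back to Barbosa–do Carmo [BdC], and the use of geodesic discs to Pogorelov [P].

Throughout, we write
$$f=\log u,\qquad q=|\nabla f|^2,\qquad\text{so that}\qquad \Delta f=-q-|A|^2.$$

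## 2. Two conformal metrics

In Sections 2–4 we take $n=2$ and put
$$\kappa=-K=\tfrac12|A|^2,\qquad Q=q+\kappa .$$
For a positive function $\rho$, the curvature $K_\rho$ of $\rho g$ is given by
$$\rho K_\rho=K-\tfrac12\Delta\log\rho.\tag{4}$$
For positive functions $a,b$, direct expansion gives
$$(a+b)\Delta\log(a+b)=a\Delta\log a+b\Delta\log b+\frac{ab}{a+b}\Big|\nabla\log\frac ab\Big|^2.\tag{5}$$

**Lemma 4.** *The metric $\kappa g$ has curvature $1$ on $\{\kappa>0\}$. The metric $Qg$ has curvature at most $-1$ on $\{Q>0\}$.*

The first statement is classical. The second is a geometric reading of the case $c=1/2$ of [L, Proposition 4.1].

*Proof.* In dimension two, Simons' identity reads $\Delta\log\kappa=-4\kappa$. With (4), this gives the first statement. For the second, we must show that
$$\Delta\log Q\ge2q.\tag{6}$$
The Bochner formula gives
$$\Delta q=2|\nabla^2f|^2-2\langle\nabla f,\nabla q+2\nabla\kappa\rangle-2\kappa q.$$
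Where $q>0$, computing in a frame with $e_1=\nabla f/|\nabla f|$ gives
$$2|\nabla^2f|^2=\frac{|\nabla q|^2}q-\frac{2\Delta f}{q}\langle\nabla f,\nabla q\rangle+2(\Delta f)^2.$$
Suppose also that $\kappa>0$, and put $Y=\nabla\log(q/\kappa)$. Since $\Delta f=-q-2\kappa$, we get
$$q\Delta\log q=4\kappa\langle\nabla f,Y\rangle+2q^2+6q\kappa+8\kappa^2.$$
By (5),
$$
\begin{aligned}
Q\Delta\log Q&=2q^2+6q\kappa+4\kappa^2+4\kappa\langle\nabla f,Y\rangle+\frac{q\kappa}Q|Y|^2\\
&=2qQ+\frac{q\kappa}Q\Big|Y+\frac{2Q}q\nabla f\Big|^2 .
\end{aligned}
$$
This proves (6) where $q,\kappa>0$. On an open set where $\kappa\equiv0$ and $q>0$, the same calculation gives $\Delta\log q=2q$. If $q\equiv0$ on an open set, then $\Delta f=0$ there, and so $Q=0$ there. Hence (6) holds on a dense subset of $\{Q>0\}$, and by continuity on all of it. ∎

We use Bol's inequality [B] (see also [BZ, §2.2]): *a smooth compact Riemannian disc with area $a$, boundary length $L$ and curvature at most $K_0\in\mathbb R$ satisfies $L^2\ge4\pi a-K_0a^2$.* We need to allow the conformal factor to vanish.

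**Lemma 5.** *Let $\Omega$ be a smooth closed disc in the interior of a Riemannian surface. Let $\rho\ge0$ be smooth, and suppose that $K_\rho\le K_0$ on $\{\rho>0\}$, where $K_0\in\{1,-1\}$. Then*
$$|\partial\Omega|\int_{\partial\Omega}\rho\ \ge\ \Big(\int_{\partial\Omega}\sqrt\rho\Big)^2\ \ge\ 4\pi\int_\Omega\rho-K_0\Big(\int_\Omega\rho\Big)^2.$$

*Proof.* The first inequality is Cauchy–Schwarz. For the second, use uniformization to choose a smooth $\chi>0$ near $\Omega$ with $K_\chi=-1$. Put $\rho_\varepsilon=\rho+\varepsilon\chi$. By (4) and (5),
$$\rho_\varepsilon^2K_{\rho_\varepsilon}\le K_0\rho^2-\varepsilon\chi^2$$
on $\{\rho>0\}$. This also holds in the interior of $\{\rho=0\}$, and so everywhere by continuity.

If $K_0=1$, it follows that $K_{\rho_\varepsilon}\le1$. If $K_0=-1$, the inequality $\rho_\varepsilon^2\le(1+\varepsilon)(\rho^2+\varepsilon\chi^2)$ gives $K_{\rho_\varepsilon}\le-1/(1+\varepsilon)$. Apply Bol's inequality to $\rho_\varepsilon g$ and let $\varepsilon\to0$. ∎

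## 3. The monotonicity formula

Fix an interior point $p$ and write $d=d(p)$. We may assume $Q(p)>0$.

The map $\exp_p$ is defined on the open disc $B_d\subset T_p\Sigma$ of radius $d$, and its image is $B(p,d)$. Since $K\le0$, it is a local diffeomorphism. We pull back $X$ and $u$ to $B_d$ and work there. In polar coordinates,
$$g=dr^2+J(r,\theta)^2d\theta^2,\qquad J_{rr}=\kappa J,\qquad J(0,\theta)=0,\quad J_r(0,\theta)=1.\tag{7}$$
For $0<r<d$, the closure of $B_r$ is a smooth disc. Define
$$\ell(r)=\frac{|\partial B_r|}{2\pi},\qquad k(r)=\frac1{2\pi}\int_{B_r}\kappa,\qquad m(r)=\frac1{2\pi}\int_{B_r}Q.$$
These functions are smooth on $(0,d)$, and $m>0$.

**Lemma 6.** *We have $\ell'=1+k$, and*
$$\ell k'\ge 2k-k^2,\tag{8}$$
$$\ell m'\ge 2m+m^2,\tag{9}$$
$$\ell(m'-k')\ge(m+k)^2.\tag{10}$$

*Proof.* Integrating (7) gives $\ell'=1+k$. Inequalities (8) and (9) are Lemma 5 for $\rho=\kappa$ and $\rho=Q$, whose hypotheses hold by Lemma 4. Finally, $-\Delta f=Q+\kappa$, so
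$$2\pi(m+k)=-\int_{\partial B_r}\partial_rf\le\Big(2\pi\ell\int_{\partial B_r}q\Big)^{1/2}=2\pi\sqrt{\ell(m'-k')}.\tag{11}$$
This is (10). ∎

Define $z=z(r)\in(0,1)$ and $k_*=k_*(r)$ by
$$m=\frac{2z^2}{1-z^2},\qquad k_*=\frac m{1+m}=\frac{2z^2}{1+z^2},$$
and put
$$F(z)=\frac{\frac43-z-\frac13z^3}{z+z^3}=\frac{(1-z)(4+z+z^2)}{3z(1+z^2)}>0.$$
On the Enneper disc one has $z=|w|$ and $k=k_*$, and $\ell F(z)$ is the remaining distance to the boundary.

**Proposition 7.** *The function*
$$\Phi(r)=r+\ell(r)F(z(r))$$
*is nonincreasing on $(0,d)$. If $\Phi'(r)=0$, then $k=k_*$ and $\ell z'=z$ at $r$.*

*Proof.* Adding (8) and (10) cancels the terms in $k^2$:
$$\ell m'\ge m^2+2k(1+m)=m(m+2)+2(1+m)(k-k_*).$$
Together with (9), and writing $x_+=\max(x,0)$, this gives
$$\ell m'\ge m(m+2)+2(1+m)(k-k_*)_+ .$$
Put $N=\ell z'/z-1$. Since $z\,dm/dz=m(m+2)$, the last inequality says that
$$N\ge\frac{2(1+m)}{m(m+2)}(k-k_*)_+=\frac{1-z^4}{2z^2}(k-k_*)_+.\tag{12}$$

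Next we claim that
$$F(z)<\frac{1-z^4}{2z^2}\qquad\text{for }0<z<1.\tag{13}$$
After cancelling $1-z$ and clearing denominators, (13) becomes
$$(3-5z+4z^2)+4z^3+3z^4+3z^5>0.$$
This holds because the quadratic in parentheses has negative discriminant. By (12) and (13),
$$N\ge(k-k_*)_+F\ge0.\tag{14}$$

The definition of $F$ gives $z\,dF/dz=-1-(1+k_*)F$. Therefore
$$
\begin{aligned}
\Phi'&=1+(1+k)F-(1+N)\big(1+(1+k_*)F\big)\\
&=\big[(k-k_*)F-N\big]-N(1+k_*)F .
\end{aligned}
$$
By (14), the bracket is nonpositive and $N(1+k_*)F\ge0$. So $\Phi'\le0$. If $\Phi'=0$, both terms vanish, which gives $N=0$ and then $k=k_*$. ∎

## 4. Proof of Theorem 1

**The inequalities.** As $r\to0$ we have $\ell\sim r$ and $m\sim Q(p)r^2/2$. Hence $z\sim\sqrt{Q(p)}\,r/2$, and
$$\lim_{r\to0}\Phi(r)=\frac8{3\sqrt{Q(p)}}.$$
By Proposition 7,
$$r<\Phi(r)\le\frac8{3\sqrt{Q(p)}}\qquad\text{for }0<r<d.\tag{15}$$
Letting $r\uparrow d$ proves (2). In particular, $Q(p)>0$ forces $d<\infty$. Since $q+|A|^2\le2Q$, inequality (3) follows, and equality in (3) implies equality in (2).

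**The equality case.** The values given in the introduction show that the Enneper disc attains equality in both inequalities.

Conversely, suppose that equality holds in (2) and $d<\infty$. Dilate so that $d=4/3$ and $Q(p)=4$. Then (15) gives $\Phi\le d$. Also $\Phi(r)\ge\Phi(r_1)>r_1$ whenever $r<r_1<d$, so $\Phi\ge d$. Thus $\Phi$ is constant, and Proposition 7 gives
$$k=k_*,\qquad \ell z'=z\qquad\text{on }(0,d).$$
It follows that
$$\frac{\ell'}\ell=(1+k_*)\frac{z'}z=\frac{(z+z^3)'}{z+z^3}.$$
Since $\ell/z\to1$ as $r\to0$, we obtain
$$\ell=z+z^3,\qquad z'=\frac1{1+z^2},\qquad r=z+\frac{z^3}3.$$
In particular, $z$ ranges over all of $(0,1)$.

Moreover, $\ell m'=m(m+2)=m^2+2k(1+m)$. So the sum of (8) and (10) is an equality, and each of them is an equality.

Equality in (8) forces equality in the Cauchy–Schwarz step of Lemma 5. Thus $\kappa$ is constant on each circle $\partial B_r$. By (7), $J$ is independent of $\theta$, so $J=\ell$. In the coordinate $w=ze^{i\theta}$,
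$$g=(1+z^2)^2(dz^2+z^2d\theta^2)=g_{\mathcal E}.$$
Equality in (11) forces $\nabla f=-\ell^{-1}(m+k)\,\partial_r$. Hence $f$ is radial and $df/dz=-4z/(1-z^4)$. This gives $u=u(p)\,u_{\mathcal E}$.

By minimality and the Codazzi equations, $A=\operatorname{Re}(\phi\,dw^2)$ with $\phi$ holomorphic. The Gauss equation gives $|\phi|^2=\kappa(1+|w|^2)^4=4$, so $\phi$ is constant. After rotating the coordinate $w$, both fundamental forms agree with those of $X_{\mathcal E}$. By Bonnet's theorem, $X\circ\exp_p$ agrees with $X_{\mathcal E}$ up to a rigid motion.

Finally, $X_{\mathcal E}$ is injective on $|w|<1$. Indeed, its first two coordinates satisfy $x_1-ix_2=w-\bar w^3/3$, and $|w_1^3-w_2^3|<3|w_1-w_2|$ for distinct points of the unit disc. Therefore $\exp_p$ is injective on $B_d$, and $B(p,d)$ itself is the Enneper disc. ∎

Corollary 2 follows by applying Theorem 1 to the positive Jacobi field provided by [FS].

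## 5. Proof of Theorem 3

We follow the strategy of [L], using the conformal metric of Catino–Mastrolia–Roncoroni [CMR]. There are three changes. We keep the gradient term in the Bochner–Simons inequality. We estimate $u$ along the whole of a minimizing geodesic. This in turn lets us dispense with point-picking.

In this section $n=3$, and
$$s=|A|^2,\qquad \sigma=\tfrac23s,\qquad Q=q+\sigma .$$

### Step 1. A differential inequality

The following is the case $c=2/3$ of an inequality stated without proof in the introduction of [L].

**Lemma 8.** *On $\{Q>0\}$,*
$$\Delta Q+\langle\nabla f,\nabla Q\rangle-\frac34\frac{|\nabla Q|^2}Q\ge(q-s)Q.\tag{16}$$

*Proof.* Suppose $q,s>0$, and put $\alpha=\frac12\nabla\log q$ and $\beta=\frac12\nabla\log s$. In a frame with $e_1=\nabla f/|\nabla f|$, we have $f_{1i}=\sqrt q\,\alpha_i$. Hence
$$
\begin{aligned}
2|\nabla^2f|^2&\ge2f_{11}^2+4(f_{12}^2+f_{13}^2)+(\Delta f-f_{11})^2\\
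&\ge3q|\alpha|^2+2(q+s)\langle\nabla f,\alpha\rangle+(q+s)^2 .
\end{aligned}
$$
Since $A$ is traceless, $\mathrm{Ric}=-A^2\ge-\frac23sg$. The Bochner formula therefore gives
$$\Delta q\ge2|\nabla^2f|^2-4\langle\nabla f,q\alpha+s\beta\rangle-\tfrac43qs.$$
Simons' identity $\Delta s=2|\nabla A|^2-2s^2$ and the Kato inequality $|\nabla A|^2\ge\frac53|\nabla|A||^2$ of [SSY] give
$$\Delta\sigma\ge\tfrac{10}3\sigma|\beta|^2-3\sigma^2.$$
Also $\nabla Q=2(q\alpha+\sigma\beta)$, so
$$\frac34\frac{|\nabla Q|^2}Q=3q|\alpha|^2+3\sigma|\beta|^2-\frac{3q\sigma}Q|\alpha-\beta|^2.$$
Combining these, the left side of (16) is at least
$$\Big[\frac{3q\sigma}Q|\alpha-\beta|^2+3\sigma\langle\nabla f,\alpha-\beta\rangle\Big]+\Big[\frac\sigma3|\beta|^2-\sigma\langle\nabla f,\beta\rangle\Big]+q^2+q\sigma-\frac34\sigma^2.$$
Completing squares, the two brackets are at least $-\frac34\sigma Q$ and $-\frac34\sigma q$. The total is therefore at least
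$$q^2-\tfrac12q\sigma-\tfrac32\sigma^2=(q-s)Q.$$

On an open set where $s\equiv0$ and $q>0$, the calculation holds with $\beta=0$. As in Lemma 4, these two cases cover a dense subset of $\{Q>0\}$, and continuity finishes the proof. ∎

Put
$$\psi=\tfrac23f,\qquad h=e^{2\psi}g,\qquad W=e^{-\psi}\sqrt Q,\qquad \mathcal L=e^{-2\psi}\Delta=\Delta_h-\langle d\psi,d\,\cdot\,\rangle_h .$$
On $\{Q>0\}$, let $P=\log W$. Substituting $Q=e^{2P+4f/3}$ into (16) and using $\Delta f=-q-s$ gives
$$2\Delta P+|\nabla P|^2+\tfrac{10}3\langle\nabla f,\nabla P\rangle\ge\tfrac59q+\tfrac13s\ge\tfrac12Q.$$
Since $|\nabla f|\le\sqrt Q$, it follows that
$$\mathcal LP+\tfrac12|dP|_h^2+\tfrac53W|dP|_h\ge\tfrac14W^2.\tag{17}$$

As observed in [CMR], the conformal change formulas give
$$\mathrm{Ric}_h+\nabla_h^2\psi=\mathrm{Ric}-d\psi\otimes d\psi+\tfrac23(q+s)g\ \ge\ \tfrac12\,d\psi\otimes d\psi.\tag{18}$$
Fix an interior point $p$ with $Q(p)>0$, and let $r$ now denote the $h$-distance from $p$. By Qian's comparison theorem [Q], in the local form [L, Proposition B.1], inequality (18) implies
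$$\mathcal Lr\le4/r\tag{19}$$
in the barrier sense. This holds at every point other than $p$ that is joined to $p$ by a minimizing $h$-geodesic in the interior of $\Sigma$.

### Step 2. The maximum principle

Fix $0<R<d(p)$. Multiply $u$ by a constant so that the $h$-distance from $p$ to the sphere $S=\{\mathrm{dist}_g(p,\cdot)=R\}$ equals $\pi/2$. Then $\{r\le\pi/2\}$ is a compact subset of $\overline{B_g(p,R)}$, and each of its points is joined to $p$ by a minimizing $h$-geodesic. We claim that
$$W\cos r\le8\qquad\text{on }\{r\le\pi/2\}.\tag{20}$$

Let $M>0$ be the maximum of $W\cos r$. It is attained at a point with $r<\pi/2$. At that point, (19) gives
$$|dP|_h=\tan r,\qquad \mathcal LP\le\sec^2r+\frac{4\tan r}r\le\sec^2r+4\sec r.$$
If the point lies in the cut locus, we replace $r$ by its smooth upper barriers and pass to the limit. This is permitted because $\cos$ is decreasing. If the point is $p$, the bounds still hold, since $\mathcal L(-\log\cos r)(p)=3$.

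Inserting these bounds into (17) and multiplying by $\cos^2r$, we get
$$\frac{M^2}4\le1+\frac12\sin^2r+4\cos r+\frac53M\sin r\le\frac32+\sqrt{16+\frac{25}9M^2}.$$
If $M\ge8$, dividing by $M^2$ gives $\frac14\le(\frac32+14)/64$, which is false. This proves (20).

### Step 3. The length of a minimizing geodesic

Let $\gamma:[0,1]\to\Sigma$ be a minimizing $h$-geodesic from $p$ to $S$, with constant $h$-speed $\pi/2$. Write $\psi(t)=\psi(\gamma(t))$ and $\rho(t)=e^{-\psi(t)}$. Then
$$R\le\operatorname{length}_g(\gamma)=\frac\pi2\int_0^1\rho\,dt.\tag{21}$$

By (20), $|d\psi|_h\le\frac23W\le\frac{16}3\sec r$. Hence, for $0\le t\le\frac14$,
$$\frac{\rho(t)}{\rho(0)}\le\Big(\sec\frac\pi8+\tan\frac\pi8\Big)^{16/3}<\Big(\frac32\Big)^{16/3}<9.\tag{22}$$

For $t>\frac14$ we use the second variation of length, as in [ENR, CMR, L]. For a Lipschitz function $\varphi$ vanishing at $0$ and $1$, it gives, together with (18),
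$$2\int_0^1\varphi'^2\ge\int_0^1\mathrm{Ric}_h(\gamma',\gamma')\varphi^2\ge\int_0^1\Big(\frac12\psi'^2-\psi''\Big)\varphi^2.$$
After an integration by parts, this becomes
$$\int_0^1(\psi'\varphi+2\varphi')^2\le8\int_0^1\varphi'^2.\tag{23}$$

Fix $\tau\in(\frac14,1)$. Take $\varphi=\sqrt{t(1-t)}$ on $[\frac14,\tau]$, extended linearly to zero at both endpoints. Put
$$\Lambda=\int_{1/4}^\tau\frac{dt}{t(1-t)}=\log\frac{3\tau}{1-\tau}.$$
The integrals of $\varphi'^2$ over the three subintervals are $\frac34$, $\ \frac\Lambda4-(\tau-\frac14)$ and $\tau$. So the right side of (23) equals $8+2\Lambda$.

Let $\eta=\log\dfrac{\rho}{t(1-t)}$. On $[\frac14,\tau]$ we have $\psi'\varphi+2\varphi'=-\varphi\eta'$. By Cauchy–Schwarz and (23),
$$\eta(\tau)-\eta(\tfrac14)\le\sqrt{\Lambda(8+2\Lambda)}\le2+\tfrac32\Lambda.$$
The last inequality is equivalent to $(\Lambda-4)^2\ge0$. Exponentiating,
$$\rho(\tau)\le16\sqrt3\,e^2\rho(\tfrac14)\,\tau^{5/2}(1-\tau)^{-1/2}.$$
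Since $\int_0^1\tau^{5/2}(1-\tau)^{-1/2}d\tau=5\pi/16$, this and (22) yield
$$\int_0^1\rho\,dt\le9\rho(0)\Big(\frac14+5\sqrt3\,\pi e^2\Big)<9\cdot202\,\rho(0).$$

By (20) at $p$, we have $\rho(0)\sqrt{Q(p)}=W(p)\le8$. So (21) gives $R\sqrt{Q(p)}\le7272\,\pi$. Finally $q+s\le\frac32Q$, so
$$R^2(q+s)(p)\le\tfrac32(7272\,\pi)^2<8\cdot10^8.$$
Letting $R\uparrow d(p)$ proves Theorem 3. ∎

## References

- [B] G. Bol, *Isoperimetrische Ungleichungen für Bereiche auf Flächen*, Jahresber. Deutsch. Math.-Verein. 51 (1941), 219–257.
- [BdC] J. L. Barbosa, M. do Carmo, *On the size of a stable minimal surface in $\mathbb R^3$*, Amer. J. Math. 98 (1976), 515–528.
- [BZ] Yu. D. Burago, V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.
- [CL] O. Chodosh, C. Li, *Stable minimal hypersurfaces in $\mathbb R^4$*, Acta Math. 233 (2024), 1–31.
- [CLMS] O. Chodosh, C. Li, P. Minter, D. Stryker, *Stable minimal hypersurfaces in $\mathbb R^5$*, Ann. of Math. 204 (2026), 423–453.
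- [CMR] G. Catino, P. Mastrolia, A. Roncoroni, *Two rigidity results for stable minimal hypersurfaces*, Geom. Funct. Anal. 34 (2024), 1–18.
- [ENR] M. F. Elbert, B. Nelli, H. Rosenberg, *Stable constant mean curvature hypersurfaces*, Proc. Amer. Math. Soc. 135 (2007), 3359–3366.
- [FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.
- [HLW] H. Hong, H. Li, G. Wang, *The stable Bernstein theorem in $\mathbb R^7$*, arXiv:2609.15720.
- [HS] R. Hardt, L. Simon, *Area minimizing hypersurfaces with isolated singularities*, J. Reine Angew. Math. 362 (1985), 102–129.
- [KM] D. Kalaj, P. Melentijević, *Gaussian curvature conjecture for minimal graphs*, arXiv:2111.14687.
- [L] S. Lynch, *The Cheng–Yau gradient estimate for Jacobi fields*, arXiv:2611.12758.
- [M] L. Mazet, *Stable minimal hypersurfaces in $\mathbb R^6$*, arXiv:2405.14676.
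- [O] R. Osserman, *On the Gauss curvature of minimal surfaces*, Trans. Amer. Math. Soc. 96 (1960), 115–128.
- [P] A. V. Pogorelov, *On the stability of minimal surfaces*, Soviet Math. Dokl. 24 (1981), 274–276.
- [Q] Z. Qian, *Estimates for weighted volumes and applications*, Quart. J. Math. Oxford 48 (1997), 235–242.
- [S] R. Schoen, *Estimates for stable minimal surfaces in three-dimensional manifolds*, Ann. of Math. Stud. 103 (1983), 111–126.
- [SSY] R. Schoen, L. Simon, S.-T. Yau, *Curvature estimates for minimal hypersurfaces*, Acta Math. 134 (1975), 275–288.
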